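# Exact critical behavior of the momentum-space density of lattice bosons in a three-dimensional trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the momentum-space density $\rho(\mathbf k)$ of the harmonically trapped three-dimensional (3D) Bose-Hubbard model in the limit of large atom number, at arbitrary repulsion and nonzero temperature. On the normal side we prove that $\rho(\mathbf k)$ is the trap average of the bulk distribution, and we locate the trapped transition exactly. On the superfluid side we obtain the shape of the condensate peak, assuming that the uniform gas has a single equilibrium phase. Phase coherence across the cloud is proved rather than assumed. Given bulk 3D XY scaling, $\rho(\mathbf 0)$ vanishes with exponent $2\beta+3$ when the trap center orders first and $2\beta+1$ when the halo does. The exponent $2\beta$ fitted in experiments is therefore not asymptotic. We identify a ratio of momentum-space observables that does have this exponent, and show that halo ordering exposes the bulk exponent $\nu$ in the peak width.

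---

***Introduction.*** Bosons in an optical lattice lose their superfluidity when the ratio $u=U/J$ of interaction to tunnelling is increased [1]. At nonzero temperature the uniform transition belongs to the 3D XY class. Experiments, however, usually take place in a harmonic trap, where each distance from the center has its own chemical potential. Reading bulk critical properties from their time-of-flight signal requires a theory of that signal.

Hercé *et al.* [2] measured $\rho_0=\rho(\mathbf k=\mathbf 0)$ for about 3000 helium atoms. They found a critical ratio $u_c$ compatible with the bulk value at unit filling, and fitted their data with the bulk law $\rho_0\propto(1-u/u_c)^{2\beta}$. They could not extract $\nu$ from the peak width. Later work reported $\beta=0.35(1)$ in a gas whose outer region orders first [3], and studied the scaling of order-parameter fluctuations [4].

Predictions for large traps rest on the local density approximation (LDA). Damle *et al.* [5] treated a gas that orders at the center, taking distant regions to be independent in the normal phase and to share one phase in the superfluid. They obtained the exponent $2\beta+3$ and a finite $\rho_0$ per atom at the transition; see also Ref. [6]. Trap-size scaling describes the rounding at finite size [7,8]. Since $\rho_0$ involves all pairs of sites, the LDA for it does not follow from local equilibrium, and to our knowledge it has not been derived for this model. Reflection positivity [9] is unavailable in the trap, and the recent proof of condensation for hard spheres [10] concerns a dilute uniform gas.

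In this work we derive the large-trap limit of $\rho(\mathbf k)$ on both sides of the transition, arbitrarily close to it. The main results are Eqs. (6) and (8). They establish the predictions of Ref. [5] for central ordering, yield new exponents for halo ordering, and provide an estimator of $\beta$ that works in both cases.

We consider the grand-canonical ensemble of

$$
\mathcal H=-J\sum_{\langle ij\rangle}(b_i^\dagger b_j+{\rm h.c.})+\frac U2\sum_i n_i(n_i-1)-\sum_i\mu_i n_i, \tag{1}
$$

with $J,U,T>0$, on a periodic cube of odd side $L$. The lattice spacing, $\hbar$ and $k_B$ equal one. The trap enters through $\mu_i=\mu(\mathbf r_i/L)$, where $\mu(\mathbf x)=\mu_0-v_0x^2$ and $\mathbf x\in[-\frac12,\frac12]^3$. Sending $L\to\infty$ at fixed $v_0$ is the usual limit of large atom number $N\propto L^3$ at fixed $N\omega^3$. With $g_{ij}=\langle b_j^\dagger b_i\rangle$, we define

$$
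\rho(\mathbf k)=\sum_{ij}e^{i\mathbf k\cdot(\mathbf r_i-\mathbf r_j)}g_{ij},\qquad \mathbf k\in(2\pi/L)\mathbb Z^3 .
$$

Constants denoted $C$ are independent of $L$.

***Two inequalities for the trapped system.*** Write the one-body part of $\mathcal H$ as $\sum h_{ij}b_i^\dagger b_j$. Let $G_{ij}(\tau)=\langle b_i(\tau)b_j^\dagger\rangle$ for $0\le\tau\le1/T$, extended periodically. The matrix $G(\tau)$ is positive semidefinite and has nonnegative entries, with $G(1/T)=g$ and $G(0)=g+1$.

The first inequality compares two systems with the same sites, $U$ and $T$. Their real symmetric matrices $h$ and $h'$ may be arbitrary, provided the off-diagonal entries are nonpositive. For any real function $f$ on the sites, set $D_{lm}=f_lh'_{lm}-h_{lm}f_m$. Then

$$
|G_{ij}(\tau)f_j-f_iG'_{ij}(\tau)|\le\sum_{lm}\int_0^{1/T}\!d\tau'\,G_{il}(\tau-\tau')\,|D_{lm}|\,G'_{mj}(\tau'). \tag{2}
$$

The second applies to Eq. (1) with arbitrary $\mu_i$. For any real antisymmetric matrix $a$ supported on nearest-neighbor bonds,

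$$
J\int_0^{1/T}\!d\tau\,{\rm Tr}\big[a^{\sf T}G(\tau)\,a\,G(1/T-\tau)\big]\le\sum_{lm}a_{lm}^2\,g_{lm}. \tag{3}
$$

Equation (2) is akin to the Simon-Lieb inequality [11], recently proved for the spin-$\frac12$ XY model [12]. Equation (3) is a diamagnetic inequality [13] for a gauge field that mixes two replicas. Our proof draws on loop representations of quantum spins [14] and on path switching in the classical XY model [15]. A doubled Fock space has also been used for the single-site mean-field problem [16].

Take two independent copies, with colors $c=1,2$ and matrices $h,h'$. Denote the opposite color by $\bar c$, and let $N_l=n_{l1}+n_{l2}$. The total Hamiltonian is

$$
\mathcal H_0-\sum_{lmc}w^c_{lm}b^\dagger_{lc}b_{mc}-\frac U4\sum_{lcc'}b^\dagger_{lc}b^\dagger_{l\bar c}b_{lc'}b_{l\bar c'},
$$

where $\mathcal H_0=\sum_l[\frac U2N_l(N_l-1)+EN_l]$, $w^1=E-h$ and $w^2=E-h'$. We take $E$ large enough that all $w^c_{lm}\ge0$, and expand in the $w$ and $U$ vertices. The series converges at each total particle number. Its terms are nonnegative, so these sectors can be summed.

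Each term is a product of single-site traces. At fixed initial $N_l$, evolution under $\mathcal H_0$ contributes a positive, color-independent number. What remains is the trace of a string of operators in the sector $N_l$, which is the coefficient of $z^{N_l}$ in ${\rm Tr}[z^{\hat N_l}\,{\rm string}]$. By Wick's theorem, this generating function is $(1-z)^{-2}$ times a sum over pairings of each $b^\dagger$ with a $b$ of the same color. Each pair gives $1/(1-z)$ or $z/(1-z)$, so all Taylor coefficients are nonnegative. Every diagram thus has a nonnegative, color-independent weight, multiplied by the sum of $\prod w$ over its colorings.

Now link the two legs of each $w$ vertex. At each $U$ vertex, link the two creation legs to each other, and likewise the two annihilation legs. Pairings and links form closed loops. A diagram for $\langle b_i(\tau)b_j^\dagger\rangle$ also contains one open strand from $j$ to $i$.

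Call a pairing *forward* if it is traversed from $b^\dagger$ to $b$. Direction and color both flip at a $U$ link, and nowhere else. Each loop therefore has exactly two colorings, and so does the open strand. The strand's first coloring, with color 1 on forward portions, contributes to $G$. Its second contributes to $G'$.

To prove Eq. (2), number the $w$ vertices along the strand by $s=1,\dots,n$. Vertex $s$ leads from site $p_{s-1}$ to site $p_s$, with $p_0=j$ and $p_n=i$. Let $x_s$ and $y_s$ be its weights in the two colorings. Then

$$
f_j\prod_sx_s-f_i\prod_sy_s=\sum_sy_1\cdots y_{s-1}\,(f_{p_{s-1}}x_s-y_sf_{p_s})\,x_{s+1}\cdots x_n .
$$

For a vertex $b_l^\dagger b_m$, the bracket equals $D_{lm}$ if it is crossed forward and $-D_{lm}$ if it is crossed backward. In either case the remaining factors describe a diagram in which this vertex has become $b^\dagger_{l1}b_{m2}$. That diagram is a term of the time-ordered average

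$$
\langle b_{i1}(\tau)\,[b^\dagger_{l1}b_{m2}](\tau')\,b^\dagger_{j2}\rangle=G_{il}(\tau-\tau')\,G'_{mj}(\tau'),
$$

and each term arises at most once. Taking absolute values gives Eq. (2).

To prove Eq. (3), set $h'=h$ and multiply the hopping on each bond by the color matrix $\exp(ia_{lm}\sigma^x)$. The color sum for a loop becomes the trace of a product of unitary $2\times2$ matrices: these bond matrices, their transposes, and $\sigma^x$ at each $U$ link. Its modulus is at most 2, which is its value at $a=0$. Hence the partition function obeys $Z(a)\le Z(0)$.

To second order in $a$, the Hamiltonian changes by

$$
-iJ(\mathcal J-\mathcal J^\dagger)+\frac J2\sum_{lmc}a_{lm}^2b^\dagger_{lc}b_{mc},\qquad \mathcal J=\sum_{lm}a_{lm}b^\dagger_{l1}b_{m2}.
$$

The second-order term of $\ln Z(a)$ must be nonpositive, so $J\int d\tau\langle\mathcal J^\dagger(\tau)\mathcal J\rangle\le\sum a_{lm}^2g_{lm}$. The copies are independent at $a=0$, and the average factorizes into the trace in Eq. (3).

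***Critical ratio of the trapped gas.*** Define the local susceptibility $\chi_i=\sum_j\int d\tau\,G_{ij}(\tau)$, and let $\|D\|=\max_l\sum_m|D_{lm}|$. Suppose that $0\le f\le1$, that $f_i=1$, and that $\chi'_i=\max_l\chi'_l$. Summing Eq. (2) over $j$ and integrating over $\tau$ gives $\chi'_i\le\chi_i+\chi_i\|D\|\chi'_i$, that is,

$$
1/\chi_i\le1/\chi'_i+\|D\|. \tag{4}
$$

We use the tent function $f_j=\max(0,1-|i-j|/R)$, where $|i-j|$ is the graph distance. The hopping then contributes at most $6J/R$ to $\|D\|$.

First compare uniform lattices of sides $L<L'$, padding the smaller one with uncoupled sites of large energy. With $R=(L-1)/2$, Eq. (4) shows that their inverse susceptibilities differ by at most $12J/(L-1)$. The bulk limit $1/\chi(\mu)$ therefore exists and is continuous in all parameters. Taking $f=1$ gives $|1/\chi(\mu)-1/\chi(\mu')|\le|\mu-\mu'|$. We call the bulk *normal* when $\chi(\mu)<\infty$.

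Next compare the trap with the uniform lattice at chemical potential $\mu_i$. Now $\|D\|\le6J/R+v_0R/(4L)$. Optimizing $R$, and applying Eq. (4) in both directions, we find

$$
\frac1{\chi_i}\le\frac1{\chi(\mu_i)}+\Delta_L,\qquad\frac1{\chi_*}\le\frac1{\max_i\chi_i}+\Delta_L. \tag{5}
$$

Here $\chi_*=\max_{\mathbf x}\chi(\mu(\mathbf x))$ and $\Delta_L=\sqrt{6Jv_0/L}+12J/(L-1)$.

Two conclusions follow, with no further assumption. If $\chi_*<\infty$, the bulk momentum distribution $n(\mathbf k;\mu)$ exists throughout the cloud, and for large $L$

$$
\Big|\frac{\rho(\mathbf k)}{L^3}-\int d^3x\;n(\mathbf k;\mu(\mathbf x))\Big|\le\frac CL \tag{6}
$$

uniformly in $\mathbf k$. If instead $\chi(\mu_*)=\infty$ for some $\mu_*$ strictly inside the range of $\mu(\mathbf x)$, then $\rho_0/L^3$ diverges at least as $\ln L$.

To prove Eq. (6), note that for large $L$ all the trapped and uniform susceptibilities involved are at most $2\chi_*$. We apply Eq. (2) three times.

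1. Compare a uniform lattice with its $J=0$ counterpart, whose filling is $n_{\rm at}$. This bounds $\sum_jG_{ij}(\tau)$ by $S=(1+n_{\rm at})(1+12J\chi_*)$.
2. Compare the uniform lattice with itself, using $f_j=|i-j|$. This bounds $\sum_j|i-j|G_{ij}(\tau)$ by $M=12J\chi_*S$.
3. Compare the uniform lattice at $\mu_i$ with the trap, using $f=1$ and $|\mu_l-\mu_i|\le v_0|l-i|/L$. This gives $\sum_j|g_{ij}-g^{\rm unif}_{ij}|\le2\chi_*Mv_0/L$.

In the same norm, the tent function shows that $g^{\rm unif}$ converges at rate $1/L$, and $f=1$ shows that it is Lipschitz in $\mu$. Summing over $i$ gives Eq. (6).

To prove the divergence, observe that $\sum_{ij}G_{ij}(\tau)$ is a positive sum of exponentials in $\tau$, and hence convex. Its endpoint values are $\rho_0+L^3$ and $\rho_0$. Therefore

$$
\rho_0+\frac{L^3}2\ge T\sum_i\chi_i\ge T\sum_i\frac1{|\mu_i-\mu_*|+\Delta_L},
$$

and the last sum grows as $L^3\ln L$.

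The trapped $u_c$ is thus the ratio at which the range of chemical potentials in the cloud first meets the bulk phase boundary. It equals the bulk value at the central filling only if the contact occurs at the center.

***Condensate peak.*** On the superfluid side we need one hypothesis, which concerns the uniform model.

> **(H)** At each $\mu$ the uniform gas has a single equilibrium one-body density matrix $g_\mu(\mathbf r-\mathbf r')$. That is, if a sequence of lattices with bounded chemical potentials approaches the uniform lattice on every finite neighborhood of a site, then $g$ converges there to $g_\mu$.

This excludes phase coexistence and spontaneous interfaces. It says nothing about distances comparable to $L$. In the normal phase it follows from Eq. (2) with a tent function, together with the density bound below.

Let $n_0(\mu)$ be the bulk condensate density, namely the weight at $\mathbf k=\mathbf 0$ in the Fourier transform of $g_\mu$. The superfluid region and the condensate wave function are

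$$
\Omega=\{\mathbf x:n_0(\mu(\mathbf x))>0\},\qquad\Psi(\mathbf x)=\sqrt{n_0(\mu(\mathbf x))}. \tag{7}
$$

Suppose that (H) holds and that $\Omega$ is open and connected, for instance a ball or a shell. Then for every $\mathbf q\in2\pi\mathbb Z^3$,

$$
\lim_{L\to\infty}\frac{\rho(\mathbf q/L)}{L^6}=\Big|\int d^3x\,\Psi(\mathbf x)\,e^{i\mathbf q\cdot\mathbf x}\Big|^2. \tag{8}
$$

The proof turns Eq. (3) into a statement of phase rigidity, which we then propagate from a fixed scale up to $L$.

*(i) Equal times.* We use convexity in the manner of Falk and Bruch [17]. For a real unit vector $\phi$, let $B=\sum\phi_ib_i$ and $\Gamma(\tau)=\phi^{\sf T}G(\tau)\phi$. This function is convex, with $\Gamma(0)-\Gamma(1/T)=1$. Hence $\Gamma'(0)\le-T\le\Gamma'(1/T)$.

For $B=b_i$ we have $\Gamma'(1/T)=-\sum_jh_{ij}g_{ij}-U\langle n_i(n_i-1)\rangle$. At the site of largest mean density $\bar n$, this gives

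$$
U\bar n(\bar n-1)\le T+(6J+\max_i|\mu_i|)\,\bar n .
$$

So $\bar n\le C$, and $G_{ij}(\tau)\le\bar n+1$ by convexity and positivity.

For general $B$,

$$
\Gamma'(1/T)-\Gamma'(0)=\langle[B,[\mathcal H,B^\dagger]]\rangle=\phi^{\sf T}\big(h+2U\,{\rm diag}\langle n_i\rangle\big)\phi\le C .
$$

Thus $\Gamma'(1/T)\le C$, and convexity gives the matrix inequality $g\le G(\tau)+C$. Each column of $a$ has at most six entries, so ${\rm Tr}[a^{\sf T}G(\tau)a]\le6(\bar n+1)\sum a_{lm}^2$. Equation (3) then yields

$$
{\rm Tr}[a^{\sf T}g\,a\,g]\le K\sum_{lm}a_{lm}^2,
$$

with $K$ independent of $L$.

Write $g_{ij}=\psi_i\cdot\psi_j$, where the vectors $\psi_i$ are the columns of $g^{1/2}$. For unit vectors $\hat e,\hat e'$, put $F_i=\hat e\cdot\psi_i$ and $F'_i=\hat e'\cdot\psi_i$. By Cauchy-Schwarz, $(F^{\sf T}aF')^2\le{\rm Tr}[a^{\sf T}gag]$. Choosing $a_{lm}=F_lF'_m-F_mF'_l$ on each bond, we obtain

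$$
\sum_{\langle lm\rangle}(F_lF'_m-F_mF'_l)^2\le2K. \tag{9}
$$

*(ii) Alignment at one scale.* Let $Q(i,r)$ be the cube of side $2r+1$ centered at $i$. Let $\bar\psi(i,r)$ be the average of $\psi_j$ over this cube, and $\hat e(i,r)$ its direction. Call $(i,r)$ *$\alpha$-coherent* if $\hat e(i,r)\cdot\psi_j\ge\alpha>0$ for all $j\in Q(i,3r)$.

In that case, take $\hat e=\hat e(i,r)$ in Eq. (9). The squared differences of $F'/F$ across the bonds of $Q(i,3r)$ sum to at most $2K/\alpha^4$. The discrete Poincaré inequality gives

$$
\sum_{j\in Q(i,3r)}(F'_j/F_j-\hat e'\cdot v)^2\le Cr^2/\alpha^4,
$$

where $v$ is the average of $\psi_j/F_j$ over $Q(i,3r)$.

Consider any subcube of side at least $2r+1$, and denote averages over it by a bar. Since $F_j\le\sqrt{\bar n}$ and $\hat e'$ is arbitrary, Cauchy-Schwarz gives $|\bar\psi-\bar Fv|\le C/(\alpha^2\sqrt r)$. Moreover $|\bar\psi|\ge\bar F\ge\alpha$. The directions of any two such subcubes therefore differ by at most

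$$
\delta_r=\frac{C}{\alpha^3\sqrt r}. \tag{10}
$$

This decay with $r$ is where three dimensions are used.

*(iii) Doubling the scale.* Suppose that $(j,r)$ is $\alpha$-coherent for every $j\in Q(i,4r)$. Given $l\in Q(i,6r)$, choose $j_1\in Q(i,2r)$ and $j_2\in Q(j_1,2r)$ such that $l\in Q(j_2,2r)$. By Eq. (10), $\hat e(i,2r)$ lies within $\delta_r$ of both $\hat e(i,r)$ and $\hat e(j_1,r)$. Also $\hat e(j_1,r)$ lies within $\delta_r$ of $\hat e(j_2,r)$. Hence $(i,2r)$ is $(\alpha-2\sqrt{\bar n}\,\delta_r)$-coherent.

These losses form a geometric series. Suppose that $(j,\ell)$ is $2\alpha$-coherent throughout $Q(i,4r)$, where $r=2^p\ell$, and that $\alpha^4\sqrt\ell$ exceeds a fixed constant. By induction the coherence stays above $\alpha$ up to scale $r$, and

$$
|\hat e(i,\ell')-\hat e(i,r)|\le\frac C{\alpha^3\sqrt{\ell'}} \tag{11}
$$

for every intermediate dyadic scale $\ell'$. This criterion for long-range order does not use (H).

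*(iv) The whole cloud.* Fix $\mathbf x_0\in\Omega$. The Fourier transform of $g_\mu$ is a finite positive measure. By dominated convergence, the bulk values of $\bar\psi(i,\ell)\cdot\psi_j$ and $|\bar\psi(i,\ell)|^2$ tend to $n_0$ as $\ell\to\infty$, uniformly in $j$.

Set $\alpha=\Psi(\mathbf x_0)/3$ and choose $\ell$ to be a large power of two. By (H), for large $L$ the pair $(i,\ell)$ is $2\alpha$-coherent whenever $\mathbf r_i/L$ lies in a small neighborhood of $\mathbf x_0$. Otherwise there would be a sequence of sites contradicting (H).

In a smaller neighborhood, step (iii) reaches a scale $r$ proportional to $L$. At that scale adjacent directions differ by $O(L^{-1/2})$, and a bounded number of steps crosses the neighborhood.

A compact connected subset of $\Omega$ is covered by finitely many overlapping neighborhoods of this kind. By Eq. (11), there is then a single unit vector $\hat e_L$ such that, on this subset,

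$$
\limsup_{L\to\infty}\;\max_i\,|\hat e(i,\ell)-\hat e_L|\le C/\sqrt\ell
$$

for all large dyadic $\ell$.

Finally, $\rho(\mathbf q/L)=|\sum_ie^{i\mathbf q\cdot\mathbf r_i/L}\psi_i|^2$. Replacing $\psi_i$ by $\bar\psi(i,\ell)$ multiplies the sum by $1+O(\ell/L)$. By (H), $|\bar\psi(i,\ell)|$ tends to $\Psi(\mathbf x)$ when $L\to\infty$ and then $\ell\to\infty$, and it is bounded by $\sqrt{\bar n}$. Sites outside the compact subset contribute at most the integral of $\Psi$ over its complement. Letting the subset exhaust $\Omega$ proves Eq. (8).

***Critical exponents of $\rho_0$.*** Summing Eq. (8) over $\mathbf q$ gives the number of atoms in the condensate peak, $N_0=L^3\int\Psi^2d^3x$. The height of the peak is $\rho_0=L^6(\int\Psi\,d^3x)^2$.

We now insert the standard bulk scaling laws. Let $t$ be the smooth scaling field, positive in the superfluid. Then

$$
n_0\simeq At^{2\beta}\quad(t>0),\qquad n(\mathbf k)\simeq A'|t|^{-\gamma}\,\Phi(k\xi_0|t|^{-\nu})\quad(t<0),
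$$

where $\Phi$ decreases from 1 to 0. The 3D XY exponents are $\beta=0.3485$, $\gamma=1.3177$ and $\nu=0.6716$ [18].

Let $\epsilon=1-u/u_c$ along a differentiable path, such as an isentrope, that crosses the threshold transversally. Near the points that order first, with a suitable normalization of $t$,

$$
t=\epsilon-W(\mathbf x)+o(|\epsilon|+W).
$$

The volume in which $W<s$ behaves as $cs^\sigma$ for small $s$. Taylor expansion of $t$ in $\mu$ gives three cases.

- **Center.** Contact occurs at $\mu_0$, with $\partial_\mu t>0$. Then $W\propto x^2$ and $\sigma=3/2$.
- **Halo.** Contact occurs on a sphere $x=x_*>0$ inside the cube. There $t$ has a maximum in $\mu$, generically nondegenerate. Then $W\propto(x-x_*)^2$ and $\sigma=1/2$.
- **Marginal.** That maximum lies at $\mu_0$. Then $W\propto x^4$ and $\sigma=3/4$.

Both central and halo ordering were realized in Ref. [3].

In each case $\int_{t>0}t^p\,d^3x\simeq c\sigma{\rm B}(\sigma,p+1)\,\epsilon^{p+\sigma}$, where ${\rm B}$ is Euler's beta function. It follows that

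$$
\frac{N_0}{L^3}\propto\epsilon^{2\beta+\sigma},\qquad\frac{\rho_0}{L^6}\propto\epsilon^{2\beta+2\sigma}. \tag{12}
$$

The exponent of $\rho_0$ always exceeds one. Its onset is therefore convex, whereas the bulk law with $2\beta=0.70$ is concave. The geometric exponent cancels in the combination

$$
\frac{N_0^2}{\rho_0}\simeq A\left[\frac{{\rm B}(\sigma,2\beta+1)}{{\rm B}(\sigma,\beta+1)}\right]^2\epsilon^{2\beta}. \tag{13}
$$

The weight and height of the peak thus determine $\beta$ without any knowledge of where the superfluid appears.

***Correlation length from the peak width.*** For $\epsilon<0$ we use Eq. (6). If $\sigma<\gamma$, the critical region dominates the integral. The bound $0\le n(\mathbf k)\le n(\mathbf 0)$ justifies dominated convergence, and at fixed $\kappa=k\xi_0|\epsilon|^{-\nu}$ we obtain

$$
\frac{\rho(\mathbf k)}{L^3}\simeq A'c\sigma\,|\epsilon|^{\sigma-\gamma}\int_0^\infty\!dy\,\frac{y^{\sigma-1}}{(1+y)^{\gamma}}\,\Phi\!\left(\frac{\kappa}{(1+y)^{\nu}}\right). \tag{14}
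$$

The integral decreases to zero with $\kappa$, and reaches half its maximum at a universal value $\kappa_\sigma$. The half width is then

$$
\delta k\simeq\kappa_\sigma|\epsilon|^\nu/\xi_0 ,
$$

which carries the bulk exponent. This covers the halo and marginal cases.

For central ordering $\sigma>\gamma$, and the peak stays finite [5,6]. The region $x<x_0$ contributes only $O(x_0^{3-2\gamma})$, while the contribution of the rest is Lipschitz in $\mathbf k$ uniformly in $\epsilon$. The width therefore does not vanish at $u_c$.

The table lists the resulting powers of $|\epsilon|$.

| Geometry | $\sigma$ | $N_0$ | $\rho_0$, superfluid | $N_0^2/\rho_0$ | $\rho_0$, normal | $\delta k$, normal |
|---|---|---|---|---|---|---|
| Uniform | 0 | 0.70 | 0.70 | 0.70 | −1.32 | 0.67 |
| Halo | 1/2 | 1.20 | 1.70 | 0.70 | −0.82 | 0.67 |
| Marginal | 3/4 | 1.45 | 2.20 | 0.70 | −0.57 | 0.67 |
| Center | 3/2 | 2.20 | 3.70 | 0.70 | finite | nonzero |

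***Conclusions.*** We have obtained the momentum-space density of trapped 3D lattice bosons on both sides of the superfluid transition, without assuming weak coupling or a uniform condensate phase. The location of the transition and Eq. (6) are unconditional. Equation (8) requires uniqueness of the bulk state, which we have not proved in the superfluid phase. The exponents take bulk 3D XY scaling as an input.

The limit of large atom number is taken before $u\to u_c$, so our results do not describe the rounding in a cloud of a few thousand atoms. They do not conflict with the data of Refs. [2,3], but they show that the exponents fitted there are effective ones. As $N$ grows at fixed $N\omega^3$ and the fitting window narrows, the exponent of $\rho_0$ should rise to at least 1.70. Bulk criticality remains accessible in the trap: $\beta$ through $N_0^2/\rho_0$, and $\gamma$ and $\nu$ by letting the halo order first.
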